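\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}
\title[Gray codes for indecomposable permutations]{Adjacent transposition
Gray codes for indecomposable permutations and for elements of full support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the indecomposable permutations of any order may be listed
so that consecutive permutations differ by an adjacent transposition, and
we generate such a list in constant time per permutation. This answers a
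question raised by King in 2006. The existence of the list is a special
case of a theorem on chamber systems. The same theorem gives a Gray code
for the elements of full support in every finite Coxeter group, and for
the flags of any convex polytope that have no face in common with a given
flag. In rank at least two, these codes extend to Hamilton cycles through
all group elements and all flags. We also prove Hetyei's ``novice's
chance'' conjecture on the flat Bernoulli game.
\end{abstract}

\maketitle

\section*{Introduction}

In 2006 King~\cite{King} showed that the {\em indecomposable}, or {\em
connected}, permutations of a given order may be listed so that
consecutive permutations differ by a transposition, and that this may be
done in constant amortized time. He asked whether {\em adjacent}
transpositions suffice, as they do for the set of all permutations.
Hetyei~\cite{Hetyei} identified King's recursive step with the removal of
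the last elementary factor of a kernel position in the instant Bernoulli
game, and proposed this description as a way to attack the question.
Birdsong and Hetyei~\cite{BH} later found an adjacent transposition Gray
code for a signed analogue, related to shellings of the hypercube. The
original question was left open there, and it is recorded in M\"utze's
survey~\cite{Mutze}.

In this paper we answer King's question affirmatively, and we show that
the answer depends very little on the symmetric group. The connected
permutations are the elements of full support in a Coxeter group of type
$A$. They are also the flags of a simplex that share no face with a fixed
flag. Our main theorem provides a Gray code when the symmetric group is
replaced by any finite Coxeter group, and when the simplex is replaced by
any convex polytope.

The closest earlier result of this generality is due to Conway, Sloane
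and Wilks~\cite{CSW}, who found a Hamilton cycle in the Cayley graph of
every finite Coxeter group; see~\cite{BCMMM,KSSW} for extensions to other
hyperplane arrangements. From~\cite{CSW} we borrow the idea of deleting a
leaf of the diagram and joining the resulting pieces along squares.
Gluing along squares is also used in Verhoeff's recent proof of Lehmer's
conjecture on multiset permutations~\cite{Verhoeff}. In our problem the
pieces are not isomorphic to each other, there is no transitive group to
move a cycle into a convenient position, and some pieces have no Hamilton
cycle at all. We show that all difficult pieces meet a single polygon,
and that they may be traversed one after the other if every path is made
to run from a bipartite Coxeter element to its inverse. Each remaining
piece has a Hamilton cycle through any prescribed edge, and this property
replaces the missing symmetry.

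Section~\ref{s_prel} introduces the chamber systems we use, and
Section~\ref{s_main} contains the main result, Theorem~\ref{T_main}. We
apply it to Coxeter groups and polytopes in Section~\ref{s_app}, where
the answer to King's question appears as Corollary~\ref{C_King}. In
Section~\ref{s_list} we give an explicit recursion for a Gray code of the
connected permutations of order $n$. It may be run in constant amortized
time or, after $O(n^3)$ preparatory steps, with constant worst-case
delay. The short Section~\ref{s_novice} is independent of the others and
proves the conjecture on the flat Bernoulli game stated in~\cite{Hetyei}.

\section{Preliminaries}
\label{s_prel}

\subsection{Connected permutations and Gray codes}

Let $[n]=\{1,\ldots,n\}$. We write a permutation $\pi\in\Sym_n$ as the
word $\pi(1)\cdots\pi(n)$. A {\em cut} of $\pi$ is a number $k\in[n-1]$
satisfying $\pi([k])=[k]$, and $\pi$ is {\em connected} if it has no cut.
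For $T\subseteq[n-1]$ we denote by $\Sym_n[T]$ the set of permutations
having no cut in $T$. We turn $\Sym_n$ into a graph by joining two words
when they differ by the exchange of two neighboring letters.

A set of vertices of a graph will always be identified with the subgraph
it induces. An {\em adjacent transposition Gray code} for a subset of
$\Sym_n$ is thus a Hamilton path of that subset. We call a graph {\em
edge-Hamiltonian} if it has a Hamilton cycle and each of its edges lies
on one. The case $n=4$ of the following result~\cite{Tchuente} will be
needed in Section~\ref{s_list}, and only there.

\begin{theorem}[Tchuente]
\label{T_Tch}
For $n\geq4$, any two permutations of opposite parity are the ends of a
Hamilton path of $\Sym_n$.
\end{theorem}

\subsection{Polyhedral chamber systems}

Let $S$ be a finite set of {\em types}, and let $X$ be a finite nonempty
set of tuples $x=(x_s)_{s\in S}$, called {\em chambers}. For $x,y\in X$
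and $J\subseteq S$ we set
$$
\delta(x,y)=\{s\in S: x_s\neq y_s\}
\quad\mbox{and}\quad
x\res{J}=\{y\in X:\delta(x,y)\subseteq J\}.
$$
The sets $x\res{J}$ are the {\em residues of type $J$}. They partition
$X$. The terminology is that of Tits' chamber systems.

\begin{definition}
\label{D_pcs}
Let $D$ be a forest on the vertex set $S$. We call $X$ a {\em polyhedral
chamber system with diagram $D$} if the following hold.
\begin{itemize}
\item[(i)] For each $x\in X$ and $s\in S$ there is exactly one chamber
$xs$ satisfying $\delta(x,xs)=\{s\}$. We make $X$ a graph by joining $x$
to $xs$ with an edge of {\em color} $s$.
\item[(ii)] Every residue is connected.
\item[(iii)] If $s$ and $u$ are not adjacent in $D$ then $xsu=xus$ for
all $x\in X$.
\item[(iv)] For each chamber $o$ and each residue $Y$ there is a chamber
$a\in Y$ such that $\delta(o,y)=\delta(o,a)\cup\delta(a,y)$ for all
$y\in Y$. We call $a$ a {\em gate} of $Y$ from $o$.
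\item[(v)] If $s,t,q$ are the consecutive vertices of a path in $D$ then
each residue of type $\{s,t,q\}$ may be identified with the set of flags
of a convex $3$-polytope, the coordinates of type $s$, $t$ and $q$ being
the vertex, the edge and the $2$-face of the flag.
\end{itemize}
For $o\in X$ and $T\subseteq S$ we set
$X_o[T]=\{x\in X: T\subseteq\delta(o,x)\}$.
\end{definition}

After omitting its constant coordinates, a residue of type $J$ is again a
polyhedral chamber system. Its diagram is the subgraph of $D$ induced by
$J$. A residue whose type has two elements is a cycle in which the two
colors alternate.

\begin{example}
\label{E_perm}
Encode $\pi\in\Sym_n$ by the tuple $(\pi([1]),\ldots,\pi([n-1]))$. The
edges of color $k$ then exchange the letters in places $k$ and $k+1$.
These tuples are the flags of a simplex, so by Lemma~\ref{L_poly} below
they form a polyhedral chamber system whose diagram is the path
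$1,2,\ldots,n-1$. If $o$ is the identity then $X_o[T]=\Sym_n[T]$, and
$X_o[S]$ is the set of connected permutations.
\end{example}

\section{Traversing a polyhedral chamber system}
\label{s_main}

Throughout this section $X$ is a polyhedral chamber system with diagram
$D$, $o$ is a chamber, and $T$ is a subset of $S$. We begin by observing
that the sets $X_o[T]$ form a class closed under restriction to residues.

\begin{lemma}
\label{L_res}
Let $Y$ be a residue meeting $X_o[T]$, and let $a$ be a gate of $Y$ from
$o$. Then
$$
X_o[T]\cap Y=Y_a[T\setminus\delta(o,a)].
$$
If the type of $Y$ has at most two elements, this set is connected.
Furthermore, if $s$ and $u$ are distinct nonadjacent types and
$x,xs,xu\in X_o[T]$, then $xsu\in X_o[T]$.
\end{lemma}
\begin{proof}
The equation is immediate from (iv). A residue with at most one type is a
vertex or an edge. If $Y$ has type $\{s,u\}$ then $X_o[T]\cap Y$ is
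obtained from the cycle $Y$ by deleting one of the sets $\emptyset$,
$\{a,as\}$, $\{a,au\}$, $\{as,a,au\}$, so it is connected. When $s$ and
$u$ are not adjacent, the cycle has length four, and it is impossible for
exactly three of its vertices to remain.
\end{proof}

\begin{lemma}
\label{L_conn}
The graph $X_o[T]$ is nonempty and connected.
\end{lemma}
\begin{proof}
We use induction on $|T|$, the case $T=\emptyset$ being (ii). Choose
$r\in T$ and define a map $\phi:X_o[T\setminus\{r\}]\to X_o[T]$ by
$\phi(x)=x$ if $x_r\neq o_r$, and $\phi(x)=xr$ otherwise. This map is
onto. If $\{x,xu\}$ is an edge of its domain then $\phi(x)$ and
$\phi(xu)$ both lie in the residue of type $\{r,u\}$ containing $x$. By
Lemma~\ref{L_res} they are joined by a path in $X_o[T]$. Since the domain
of $\phi$ is nonempty and connected, so is $X_o[T]$.
\end{proof}

\begin{definition}
Let $s$ be a leaf of $D$. The {\em $s$-blocks} of $X_o[T]$ are its
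nonempty intersections with the residues of type $S\setminus\{s\}$.
\end{definition}

Two chambers of $X_o[T]$ belong to the same $s$-block exactly when they
have the same coordinate of type $s$. Thus the edges between different
blocks are the edges of color $s$. In Example~\ref{E_perm}, the
$1$-blocks are obtained by fixing the first letter. The next lemma is the
only place where we use axiom (v).

\begin{lemma}
\label{L_three}
Assume that $D$ is a tree with at least three vertices, and let $s$ be a
leaf. If $U$ is the union of some, but not all, $s$-blocks of $X_o[T]$,
then at least three edges join $U$ to $X_o[T]\setminus U$.
\end{lemma}
\begin{proof}
Call such edges {\em crossing}. By Lemma~\ref{L_conn} there is a crossing
edge $\{x,xs\}$. Let $t$ be the neighbor of $s$ in $D$, and let $q\neq s$
be a neighbor of $t$. Identify the residue $Y$ of type $\{s,t,q\}$
containing $x$ with the set of flags of a $3$-polytope. By
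Lemma~\ref{L_res}, the set $X_o[T]\cap Y$ consists of the flags avoiding
certain members of one fixed flag. We call these members the {\em
forbidden} faces. Whether a flag in $X_o[T]\cap Y$ belongs to $U$ depends
only on its vertex.

Let $E$ be the edge of the polytope that belongs to the flag $x$. We
claim that some $2$-face $F\supset E$ is not forbidden and contains no
forbidden face. This is clear if nothing is forbidden. Otherwise let $G$
be the smallest forbidden face. Since $x$ and $xs$ lie in $X_o[T]$,
neither $E$ nor its endpoints are forbidden, so $G\not\subseteq E$. The
edge $E$ is the intersection of the two $2$-faces containing it, hence
one of these does not contain $G$. Every forbidden face contains $G$, and
the claim follows.

The flags whose $2$-face is $F$ form a cycle in $X_o[T]$. This cycle
meets both $U$ and its complement, so it contains at least two crossing
edges. They correspond to distinct edges $E'$ and $E''$ of $F$. Two
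distinct $2$-faces share at most one edge, and so we may assume that $E'$
lies in no forbidden $2$-face. The two flags containing $E'$ and the
second $2$-face at $E'$ form a third crossing edge.
\end{proof}

\begin{lemma}
\label{L_absorb}
Let $D$ and $s$ be as in Lemma~\ref{L_three}. Let $C$ be a path or a
cycle in $X_o[T]$ whose vertex set is a nonempty union of $s$-blocks, and
assume that all other $s$-blocks are edge-Hamiltonian.
\begin{itemize}
\item[(a)] If $C$ is a path then $X_o[T]$ has a Hamilton path with the
same ends.
\item[(b)] If $C$ is a cycle and $\varepsilon$ is an edge of $C$, or an
edge of $X_o[T]$ with exactly one end on $C$, then $X_o[T]$ has a
Hamilton cycle through $\varepsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $t$ be the neighbor of $s$ in $D$. Suppose that $x$ is incident to
two edges of $C$, and that $xs$ belongs to a block $B$ disjoint from $C$.
The two edges of $C$ at $x$ have distinct colors, both different from
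$s$. One of them is therefore $\{x,xu\}$ with $u\notin\{s,t\}$. By (iii)
and Lemma~\ref{L_res} we have $xus=xsu\in B$. Since $B$ is
edge-Hamiltonian, it has a Hamilton path from $xs$ to $xsu$. Inserting
this path between $x$ and $xu$ adds $B$ to $C$. We call this operation
the {\em extension at $x$}. It preserves the ends of a path, it uses the
edge $\{x,xs\}$, and the only edge it removes is incident to $x$.

As long as $C$ misses a block, Lemma~\ref{L_three} provides three edges
leaving $C$. They all have color $s$, so their ends on $C$ are distinct.
Hence we may always extend at a vertex different from two prescribed
ones. In case (a) we avoid the ends of the path. In case (b) we avoid the
ends of $\varepsilon$, after a first extension at the end of
$\varepsilon$ lying on $C$ if $\varepsilon$ is not yet an edge of $C$.
\end{proof}

\begin{proposition}
\label{P_edge}
If $D$ is a tree and $S\setminus T$ contains two adjacent types, then
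$X_o[T]$ is edge-Hamiltonian.
\end{proposition}
\begin{proof}
Let $p,q\notin T$ be adjacent. We use induction on $|S|$. For $|S|=2$ the
graph $X_o[T]=X$ is a cycle. For $|S|\geq3$ the tree $D$ has two
nonadjacent leaves, so it has a leaf $s\notin\{p,q\}$. By
Lemma~\ref{L_res}, each $s$-block has the form $Y_a[T']$, where $Y$ is a
residue of type $S\setminus\{s\}$ and $T'\subseteq T$. By the induction
hypothesis all $s$-blocks are edge-Hamiltonian.

Let $\varepsilon$ be an edge of $X_o[T]$. If it lies in a block, let $C$
be a Hamilton cycle of that block through $\varepsilon$. Otherwise let
$C$ be a Hamilton cycle of the block of one of its ends. In both cases
Lemma~\ref{L_absorb}(b) applies.
\end{proof}

We now turn to the case $T=S$. For $K\subseteq S$ let
$$
F(o,K)=\{x\in X:\delta(o,x)=K\}.
$$
Thus $F(o,K)=Y_o[K]$ for $Y=o\res{K}$, and in particular $F(o,S)=X_o[S]$.

\begin{lemma}
\label{L_odd}
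Each set $F(o,K)$ has an odd number of elements.
\end{lemma}
\begin{proof}
By inclusion and exclusion we have
$|F(o,K)|=\sum_{I\subseteq K}(-1)^{|K\setminus I|}|o\res{I}|$. The term
indexed by $I=\emptyset$ is $\pm1$, and all other terms are even by (i).
\end{proof}

Since $D$ is a forest, we may fix a partition $S=S_+\uplus S_-$ such that
neither class contains two adjacent types. Let $c_K$ be a word listing
the elements of $K\cap S_+$ followed by the elements of $K\cap S_-$, and
let $\bar c_K$ be the reverse word. By (iii), the chambers $oc_K$ and
$o\bar c_K$ do not depend on the order chosen within the two classes.

\begin{theorem}
\label{T_main}
For every chamber $o$ of a polyhedral chamber system and every
$K\subseteq S$, the graph $F(o,K)$ has a Hamilton path $P(o,K)$ from
$oc_K$ to $o\bar c_K$.
\end{theorem}
\begin{proof}
We use induction on $|K|$. Passing to $o\res{K}$, we may assume $K=S$.
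For $|S|\leq1$ the graph $F(o,S)$ is the single vertex $oc_S$.

Suppose first that $S=I\uplus J$, where $I$ and $J$ are nonempty and no
edge of $D$ joins them. By (ii) and (iii), the chambers are exactly the
tuples $ovw=owv$, where $v$ is a word in $I$ and $w$ is a word in $J$.
Such a chamber agrees with $ov$ on $I$ and with $ow$ on $J$. Hence
$F(o,S)$ is the Cartesian product of the graphs $F(o,I)$ and $F(o,J)$.
Moving along $P(o,I)$, traverse the copies of $P(o,J)$ alternately
forward and backward. By Lemma~\ref{L_odd} the last copy is traversed
forward. The resulting Hamilton path leads from $oc_Ic_J=oc_S$ to
$o\bar c_I\bar c_J=o\bar c_S$.

From now on $D$ is a tree with at least two vertices. Let $s$ be a leaf
with neighbor $t$, and set $J=S\setminus\{s\}$ and $R=S\setminus\{s,t\}$.
Exchanging $S_+$ with $S_-$ only exchanges the two prescribed ends, so we
may assume $t\in S_+$ and $s\in S_-$. We may then take
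$$
c_J=tc_R\quad\mbox{and}\quad c_S=tc_Rs,
$$
and $s$ commutes with every letter of $c_R$.

Let $Z$ be the residue of type $\{s,t\}$ containing $o$. It is a cycle of
some length $2m\geq4$. Put $o_i=o(ts)^i$ and $Y_i=o_i\res{J}$ for
$0\leq i\leq m-1$. Then $Y_i\cap Z=\{o_i,o_it\}$, and
$Y_0,\ldots,Y_{m-1}$ are the distinct residues of type $J$ meeting $Z$.
We claim that
\begin{equation}
\label{E_blocks}
F(o,S)\cap Y_i=
\begin{cases}
\emptyset&\mbox{if $i=0$,}\\
F(o_i,R)\uplus F(o_i,J)&\mbox{if $1\leq i\leq m-2$,}\\
F(os,J)&\mbox{if $i=m-1$.}
\end{cases}
\end{equation}
The first case holds because all chambers of $Y_0$ agree with $o$ at $s$.
For the last case note that $o_{m-1}=ost$, so $Y_{m-1}$ contains $os$,
which differs from $o$ at $s$ only. In the middle case let $a$ be a gate
of $Y_i$ from $o$. Then
$\delta(o,a)\subseteq\delta(o,o_i)\subseteq\{s,t\}$. Moreover $a$ is none
of $o$, $ot$, $os$, as these lie in $Y_0\cup Y_{m-1}$. Hence
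$\delta(o,a)=\{s,t\}$, and every chamber of $Y_i$ differs from $o$ at
both $s$ and $t$. Since $o_i$ agrees with $o$ on $R$, a chamber
$y\in Y_i$ belongs to $F(o,S)$ if and only if $R\subseteq\delta(o_i,y)$.
This proves (\ref{E_blocks}).

For $1\leq i\leq m-2$ we traverse the block in $Y_i$ as follows. First we
follow $P(o_i,R)$ from $o_ic_R$ to $o_i\bar c_R$. An edge of color $t$
takes us to $o_i\bar c_Rt=o_i\bar c_J$. We then follow $P(o_i,J)$
backward to $o_ic_J=o_itc_R$. From here an edge of color $s$ leads to
$$
o_itc_Rs=o_itsc_R=o_{i+1}c_R.
$$
Starting from $o_1c_R=oc_S$, we thus pass through these blocks in order
and arrive at $o_{m-1}c_R=ostc_R=osc_J$. Finally we follow $P(os,J)$,
which ends at $os\bar c_J=o\bar c_S$. We have found a path $C$ with the
required ends, whose vertex set is the union of the blocks
in~(\ref{E_blocks}). For $|S|=2$ there are no other blocks.

Assume $|S|\geq3$. By Lemma~\ref{L_absorb}(a) it suffices to show that
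every other $s$-block is edge-Hamiltonian. Such a block lies in a residue
$Y$ of type $J$ disjoint from $Z$. Let $a$ be a gate of $Y$ from $o$ and
let $A=\delta(o,a)$. Since $a\notin Z$, we have $A\not\subseteq\{s,t\}$.

Suppose that the subgraph of $D$ induced by $A$ has a component $A'$ not
containing $s$. By (ii) and (iii) we may write $a=ovw$, where $v$ is a
word in $A\setminus A'$ and $w$ is a word in $A'$. Then $ov\in Y$ and
$\delta(o,ov)\subseteq A\setminus A'$, in contradiction with (iv).
Therefore $A$ induces a connected subgraph containing $s$. As
$A\not\subseteq\{s,t\}$, it also contains $t$ and a neighbor $q\neq s$ of
$t$. By Lemma~\ref{L_res} our block is $Y_a[S\setminus A]$, and
$S\setminus A$ avoids the adjacent types $t,q\in J$. The block is
edge-Hamiltonian by Proposition~\ref{P_edge}.
\end{proof}

Because their ends are known, the paths $P(o,K)$ may be assembled into a
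cycle.

\begin{corollary}
\label{C_cycle}
If $|S|\geq2$ then, for every chamber $o$, the graph $X$ has a Hamilton
cycle in which each of the $2^{|S|}$ sets $F(o,K)$ is traversed without
interruption.
\end{corollary}
\begin{proof}
We may choose $S_+$ and $S_-$ to be nonempty. The cube of all subsets of
$S$ has a Hamilton cycle whose steps alternately change the membership of
an element of $S_+$ and of an element of $S_-$. Indeed, start with the
square on one element of each class. To add a new element $r$, take two
copies of the current cycle, delete from both the same edge belonging to
the class of $r$, and join the copies by two edges in direction $r$.

Replace each vertex $K$ of this cycle by $P(o,K)$. Let $K'$ be the
symmetric difference of $K$ and $\{r\}$. For $r\in S_-$ we have
$oc_Kr=oc_{K'}$, so the initial vertices of $P(o,K)$ and $P(o,K')$ are
adjacent. For $r\in S_+$ we have $o\bar c_Kr=o\bar c_{K'}$, so their
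terminal vertices are adjacent. Hence the paths join into a single cycle.
\end{proof}

\section{Finite Coxeter groups and convex polytopes}
\label{s_app}

Let $(W,S)$ be a finite Coxeter system; we refer to~\cite{Humphreys} for
the standard facts used below. The {\em support} $\supp(w)$ is the set of
generators occurring in any reduced word of $w$. It is the smallest $J$
such that $w$ belongs to the parabolic subgroup $W_J$.

\begin{lemma}
\label{L_cox}
Encode $w\in W$ by the tuple $(wW_{S\setminus\{s\}})_{s\in S}$. Then $W$
is a polyhedral chamber system whose diagram is the Coxeter graph, and
$\delta(v,w)=\supp(v^{-1}w)$.
\end{lemma}
\begin{proof}
The formula for $\delta$ holds because
$vW_{S\setminus\{s\}}=wW_{S\setminus\{s\}}$ is equivalent to
$s\notin\supp(v^{-1}w)$. Thus the edges are the pairs $\{w,ws\}$, the
residues are the cosets $wW_J$, and (i), (ii), (iii) follow. The Coxeter
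graph of a finite group is a forest.

In proving (iv) we may translate $o$ to the identity. Let $a$ be the
shortest element of a coset $Y=aW_J$. For $w\in W_J$, the concatenation
of reduced words of $a$ and $w$ is reduced. Hence
$\supp(aw)=\supp(a)\cup\supp(w)$, as required.

Finally, let $s,t,q$ be a path in the Coxeter graph, and let $k$ and $l$
be the orders of $st$ and $tq$. The group $W_{\{s,t,q\}}$ has type $A_3$,
$B_3$ or $H_3$. It acts simply transitively on the flags of the regular
polyhedron with Schl\"afli symbol $\{k,l\}$, and the stabilizers of the
vertex, the edge and the $2$-face of a suitable flag are $W_{\{t,q\}}$,
$W_{\{s,q\}}$ and $W_{\{s,t\}}$. This gives (v).
\end{proof}

The products $c_S\in W$ are known as {\em bipartite Coxeter elements}.
Theorem~\ref{T_main} and Corollary~\ref{C_cycle} yield the following
result, whose second part refines the theorem of Conway, Sloane and
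Wilks~\cite{CSW}.

\begin{theorem}
\label{T_cox}
Let $c$ be a bipartite Coxeter element of a finite Coxeter system
$(W,S)$. The elements with support $S$ may be listed, beginning with $c$
and ending with $c^{-1}$, so that each step is a right multiplication by
an element of $S$. If $|S|\geq2$, the Cayley graph of $(W,S)$ has a
Hamilton cycle in which the elements of any given support are
consecutive.
\end{theorem}

A {\em flag} of a convex $d$-polytope is a chain
$x_0\subset\cdots\subset x_{d-1}$ of faces with $\dim x_i=i$.

\begin{lemma}
\label{L_poly}
The flags of a convex $d$-polytope form a polyhedral chamber system whose
diagram is the path $0,1,\ldots,d-1$.
\end{lemma}
\begin{proof}
Axioms (i) and (ii) are the diamond property and the strong
flag-connectivity of the face lattice~\cite{MS}. Axiom (iii) holds
because the replacement for $x_i$ is determined by $x_{i-1}$, $x_i$ and
$x_{i+1}$. Axiom (v) holds because the intervals of a face lattice, as
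well as their duals, are face lattices of convex
polytopes~\cite[Theorem 2.7]{Ziegler}.

For (iv), let $Y$ be the set of flags containing a chain $\Sigma$. The
faces of $o$ that are comparable with all members of $\Sigma$ form,
together with $\Sigma$, a chain. Extend this chain to a flag $a\in Y$. If
$y\in Y$ and $y_i=o_i$, then $o_i$ is comparable with all members of
$\Sigma$, and so $a_i=o_i$. Thus $y_i=o_i$ is equivalent to
$y_i=a_i=o_i$, which is (iv).
\end{proof}

Applying Theorem~\ref{T_main} and Corollary~\ref{C_cycle} again, we
obtain the following.

\begin{theorem}
\label{T_poly}
Let $o$ be a flag of a convex polytope of dimension $d\geq2$. The flags
having no face in common with $o$ may be listed so that consecutive flags
differ in exactly one face. The list may be chosen so that it extends to
a cyclic list of all flags with the same property. In particular, the
flag graph of the polytope is Hamiltonian.
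\end{theorem}

For $d=3$ the last assertion also follows from the familiar walk around a
spanning tree. Other listing problems on face lattices and flags are
studied in~\cite{BBMMRV}. By Example~\ref{E_perm}, the case of a simplex
answers King's question.

\begin{corollary}
\label{C_King}
For every $n\geq1$, the connected permutations of order $n$ have an
adjacent transposition Gray code.
\end{corollary}

\begin{remark}
For $n\geq3$ no such code is cyclic, since the graph is bipartite and has
an odd number of vertices by Lemma~\ref{L_odd}.
\end{remark}

\begin{remark}
According to~\cite[Section 4]{Hetyei}, the kernel positions of rank $n$
in the instant Bernoulli game are the words $v_1\cdots v_n$ given by
$v_j=1+|\{i<j:\pi^{-1}(i)<\pi^{-1}(j)\}|$, where $\pi$ is connected.
Exchanging neighboring letters $i<j$ in $\pi$ changes only $v_j$, and
changes it by one. Hence these kernel positions may be listed so that
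each step changes a single letter by $\pm1$.
\end{remark}

\section{Listing the indecomposable permutations}
\label{s_list}

The proof of Lemma~\ref{L_absorb} searches the current path for a place
to insert a block, and so it does not directly give an efficient
algorithm. For permutations we may specify all insertions in advance. The
first step is a version of Proposition~\ref{P_edge} with prescribed ends.

\begin{definition}
Let $n\geq4$ and $T\subseteq\{3,\ldots,n-1\}$. We call
$\pi\in\Sym_n[T]$ {\em tame} if $\pi(3)<\min(\pi(1),\pi(2))$, or if all
words obtained by rearranging the first four letters of $\pi$ belong to
$\Sym_n[T]$.
\end{definition}

\begin{lemma}
\label{L_H}
Let $n\geq4$ and $T\subseteq\{3,\ldots,n-1\}$. Let
$\pi,\sigma\in\Sym_n[T]$ be tame permutations of opposite parity. If
$n\geq5$, assume also that $\pi(n)\neq\sigma(n)$. Then $\Sym_n[T]$ has a
Hamilton path $H_n(T,\pi,\sigma)$ from $\pi$ to $\sigma$.
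\end{lemma}
\begin{proof}
For $n=4$ and $T=\emptyset$ we use Theorem~\ref{T_Tch}. For $n=4$ and
$T=\{3\}$ the tame permutations are $4321$, $3412$, $4213$, which are
even, and $3421$, $4312$, $2413$, which are odd. Five of the nine pairs
of opposite parity are edges, and these are covered by
Proposition~\ref{P_edge}. The other four pairs are joined by the
following paths:
$$
\begin{array}{l}
4321,3421,3241,2341,2431,4231,4213,4123,4132,\\
\qquad 4312,3412,3142,1342,1432,1423,1243,2143,2413;\\[3pt]
3412,3142,1342,1432,4132,4312,4321,3421,3241,\\
\qquad 2341,2431,4231,4213,4123,1423,1243,2143,2413;\\[3pt]
4213,2413,2143,1243,1423,4123,4132,1432,1342,\\
\qquad 3142,3412,4312,4321,4231,2431,2341,3241,3421;\\[3pt]
4213,4231,4321,3421,3241,2341,2431,2413,2143,\\
\qquad 1243,1423,4123,4132,1432,1342,3142,3412,4312.
\end{array}
$$

Let $n\geq5$. The possible last letters form the set $[l]$, where $l=n-1$
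if $n-1\in T$, and $l=n$ otherwise. Deleting the last letter $j$ and
decreasing all larger letters by one identifies the words of $\Sym_n[T]$
ending with $j$ with $\Sym_{n-1}[T\cap[j-1]]$. This identification
preserves adjacency, tameness and the relation of having opposite parity.

We arrange $[l]$ in a sequence $j_1=\pi(n),j_2,\ldots,j_l=\sigma(n)$ so
that
\begin{itemize}
\item[(a)] the letters $n-1$ and $n$ are not neighbors in the sequence;
\item[(b)] if $n\geq6$ then $j_2\neq\pi(n-1)$ and
$j_{l-1}\neq\sigma(n-1)$.
\end{itemize}
Condition (a) needs attention only when $l=n$ and
$\{j_1,j_l\}\neq\{n-1,n\}$. If exactly one of $n-1$ and $n$ is an end of
the sequence, we make the other one $j_3$. If neither is, we make them
$j_2$ and $j_4$, in such an order that $j_2\neq\pi(n-1)$. Now let
$n\geq6$. In the last case at least two letters remain available for
$j_{l-1}$. In all other cases at least three letters remain available for
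$j_2$ and $j_{l-1}$. Thus (b) may also be satisfied.

For $1\leq k<l$ let $\tau_k$ list $[n]\setminus\{j_k,j_{k+1}\}$ in
decreasing order, and set
$$
\sigma_k=\tau_k\,j_{k+1}\,j_k
\quad\mbox{and}\quad
\pi_{k+1}=\tau_k\,j_k\,j_{k+1}.
$$
If necessary, exchange the first two letters of $\tau_k$ so that
$\pi_{k+1}$ has the parity of $\pi$. By (a), one of the first two letters
of $\tau_k$ is at least $n-1$, so neither word has a cut in
$\{3,\ldots,n-2\}$. Their last letters are in $[l]$, hence both belong to
$\Sym_n[T]$. They are tame, since the third letter of $\tau_k$ is smaller
than the first two.

Put $\pi_1=\pi$ and $\sigma_l=\sigma$. For each $k$, the words $\pi_k$
and $\sigma_k$ end with $j_k$ and have opposite parity. For $n\geq6$
their next to last letters differ; when $k=1$ or $k=l$ this is
condition~(b). By induction there is a path from $\pi_k$ to $\sigma_k$
through all words of $\Sym_n[T]$ ending with $j_k$. Since $\sigma_k$ is
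adjacent to $\pi_{k+1}$, we may concatenate these $l$ paths.
\end{proof}

For $\sigma\in\Sym_{n-1}$ and $j\in[n]$, let $j*\sigma\in\Sym_n$ be
obtained by increasing by one all letters of $\sigma$ that are at least
$j$, and then writing $j$ in front. We apply this operation to lists term
by term, and we read $i*j*\sigma$ as $i*(j*\sigma)$. Comparing the first
two letters shows that
\begin{equation}
\label{E_swap}
i*j*\sigma\ \mbox{ is adjacent to }\ (j+1)*i*\sigma
\quad\mbox{whenever $i\leq j$}.
\end{equation}
For $j\geq2$, the connected permutations of order $n$ beginning with $j$
form the set
\begin{equation}
\label{E_first}
j*\Sym_{n-1}[\{j-1,\ldots,n-2\}].
\end{equation}
For $n\geq3$ let $\gamma_n=34\cdots n12$, so that
$\gamma_{n+1}=3*\gamma_n$.

\begin{lemma}
\label{L_M}
For $n\geq5$, the connected permutations of order $n$ whose first letter
is at least $4$ have a Hamilton path $M_n$ from $4*\gamma_{n-1}$ to
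$5*\gamma_{n-1}$.
\end{lemma}
\begin{proof}
We visit the first letters in the order
$(j_1,\ldots,j_{n-3})=(4,n,n-1,\ldots,5)$, passing from $j_k$ to
$j_{k+1}$ along an edge from $j_kj_{k+1}\rho_k$ to $j_{k+1}j_k\rho_k$.
For $n=5$ we take $\rho_1=312$ or $\rho_1=321$. For $n\geq6$ we take an
arrangement $\rho_k=x\,a\,b\cdots z$ of the remaining letters in which
$x\geq4$, $\{a,b,z\}=\{1,2,3\}$, and $z$ is $1$ or $3$ according as $k$
is odd or even. In both cases either parity is available, and we give
$j_{k+1}j_k\rho_k$ the parity of $4*\gamma_{n-1}$.

All these words are connected, since they begin with a letter larger than
$3$ and end with a letter at most $3$. Under (\ref{E_first}) they
correspond to tame permutations, because the second letter of $\rho_k$ is
smaller than the letters preceding it. The permutation $\gamma_{n-1}$ is
also tame: for $n=5$ it is $3412$, and for $n\geq6$ the letter $2$ is not
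among its first four letters. In each set (\ref{E_first}) the entry and
the exit have opposite parity, and for $n\geq6$ they have different last
letters. Lemma~\ref{L_H} joins them.
\end{proof}

We are ready to define the Gray code $L_n$. Commas denote concatenation
of lists, and a bar denotes reversal. Set $L_3=(312,321,231)$ and
\begin{align*}
A_4&=(3142,3412),\\
M_4&=(4312,4132,4123,4213,4231,4321),\\
B_4&=(3421,3241,2341,2431,2413).
\end{align*}
For $n\geq4$ let $L_n=(A_n,M_n,B_n)$, where for $n\geq5$
\begin{equation}
\label{E_rec}
\begin{aligned}
A_n&=\left(3*1*L_{n-2},\ 3*A_{n-1}\right),\\
B_n&=\left(3*M_{n-1},\ 3*B_{n-1},\ 2*\overline{L_{n-1}}\right).
\end{aligned}
\end{equation}

\begin{theorem}
\label{T_L}
For $n\geq3$, the list $L_n$ is an adjacent transposition Gray code for
the connected permutations of order $n$.
\end{theorem}
\begin{proof}
Let $\alpha_1=1$, $\alpha_2=21$ and $\alpha_n=3*1*\alpha_{n-2}$. We add
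to the statement that $L_n$ runs from $\alpha_n$ to $2*\alpha_{n-1}$ and
that, for $n\geq4$, the list $A_n$ ends with $\gamma_n$ and $M_n$ begins
with $4*\gamma_{n-1}$. For $n=3,4$ all this holds by inspection. For
$n\geq5$ the added statements follow by induction from (\ref{E_rec}) and
Lemma~\ref{L_M}.

By (\ref{E_first}), $2*\sigma$ is connected exactly when $\sigma$ is.
Similarly, $3*\sigma$ is connected exactly when $\sigma$ is connected or
$\sigma=1*\tau$ with $\tau$ connected. Hence $L_n$ contains every
connected permutation once. The step from $3*M_{n-1}$ to $3*B_{n-1}$ is
inherited from $L_{n-1}$. The other four steps between consecutive pieces
are
\begin{align*}
3*(1*2*\alpha_{n-3})&\longrightarrow 3*(3*1*\alpha_{n-3}),\\
3*3*\gamma_{n-2}&\longrightarrow 4*3*\gamma_{n-2},\\
5*3*\gamma_{n-2}&\longrightarrow 3*4*\gamma_{n-2},\\
3*2*\alpha_{n-2}&\longrightarrow 2*2*\alpha_{n-2}.
\end{align*}
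Each of them is an adjacent transposition by (\ref{E_swap}).
\end{proof}

\begin{example}
The list $A_5$ is $(31524,31542,31452,34152,34512)$. The list $M_5$ runs
from $43512$ to $53412$ and has $18+24$ entries. The list $B_5$ runs from
$35412$ to $24153$ and has $6+5+13$ entries. Together these are the $71$
connected permutations of order $5$.
\end{example}

In the next theorem we use the customary model: the current permutation
is kept in an array and updated in place, and an operation on words of
$O(\log n)$ bits is one step.

\begin{theorem}
\label{T_alg}
The list $L_n$ may be generated in constant amortized time per
permutation, using $O(n^2)$ words of memory. After $O(n^3)$ steps of
preprocessing it may be generated with constant worst-case delay, using
$O(n^3)$ words of memory.
\end{theorem}
\begin{proof}
It suffices to output the places of the successive exchanges. We fix
deterministic rules for the choices in Lemmas~\ref{L_H} and~\ref{L_M},
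and use one recursive procedure for each of $L$, $A$, $B$, $M$ and $H$. A
call receives its order $k$, the number of letters preceding the part of
the word on which it acts, and a direction of traversal. A call of $H$
also receives $T$, $\pi$ and $\sigma$. Calls of order at most $4$ are
read from a finite table. They are the leaves of the recursion tree, and
each outputs at least one exchange.

Consider a call of order $k\geq5$, and let its {\em own time} be the time
spent outside its subcalls. For $L$, $A$ and $B$ the own time is
constant, and there are at least two children. For $M$ and $H$ the own
time is $O(k^2)$: there are at most $k$ children, and the ends for each,
including their parity, are computed in $O(k)$ steps. Such a call has at
least $k-3\geq2$ children and, for $k\geq6$, at least $(k-3)^2$
grandchildren. Charging its own time to its grandchildren when $k\geq6$,
we see that the total time of any call is linear in the number of nodes
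of its subtree. It is therefore linear in the number of leaves, and so in
the number of exchanges it outputs. The recursion has depth $O(n)$, and
each active call stores $O(n)$ words. This proves the first statement.

For the second statement we use an output queue, following
Uno~\cite{Uno}. Consider a stretch of the computation during which $h$
exchanges are output. The calls lying entirely within this stretch take
$O(h)$ steps together. Any other call running during the stretch is
active at its beginning or at its end. There are $O(n)$ such calls, each
with own time $O(n^2)$. Hence there is an absolute constant $C$ such that
the stretch has at most $C(h+n^3)$ steps.

We send the exchanges to a queue of capacity $n^3+1$, which we first fill
in $O(n^3)$ steps. In each subsequent round we remove and perform one
exchange, and then run the computation for $C$ steps, pausing early if
the queue becomes full. Suppose that $r$ rounds have passed since the
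queue was last full, and that the computation has not ended. These rounds
produced at least $r-n^3$ exchanges, so the queue holds at least
$(n^3+1)-r+(r-n^3)=1$ of them. Thus the queue does not run empty before
the list is complete.
\end{proof}

\section{The novice's chance in the flat Bernoulli game}
\label{s_novice}

Let $\kappa_n$ be the number of kernel positions of rank $n$ in the flat
Bernoulli game, and let $p_n=\kappa_n/n!$ be their proportion among all
positions of that rank. We only need the generating
function~\cite[Section 6]{Hetyei}
\begin{equation}
\label{E_gf}
\sum_{n\geq1}p_nz^n=\frac{z\,f(z)}{1-z},
\quad\mbox{where}\quad f(z)=\frac{1}{1-\ln(1-z)}.
\end{equation}
Hetyei conjectured that $n\kappa_{n-1}>\kappa_n$ for all $n\geq12$. For
sufficiently large $n$ this follows from an asymptotic formula recorded
by Kot\v{e}\v{s}ovec~\cite[A108125]{OEIS}. To obtain the full range we use
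an analogue of Schr\"oder's classical integral for the Bernoulli numbers
of the second kind.

\begin{lemma}
\label{L_int}
For $n\geq1$ we have
$$
p_n-p_{n+1}=\frac{e}{(1-e)^{n+1}}+I_n,
\quad\mbox{where}\quad
I_n=\int_0^\infty\frac{dx}{(1+x)^{n+1}\left((1-\ln x)^2+\pi^2\right)}.
$$
\end{lemma}
\begin{proof}
By (\ref{E_gf}), the coefficient of $z^n$ in $f$ is $p_{n+1}-p_n$. On
${\mathbb C}\setminus[1,\infty)$ the only singularity of $f$ is a simple
pole at $1-e$, with residue $e$. Integrate $f(z)/z^{n+1}$ along a keyhole
contour around $[1,\infty)$. The two circular arcs contribute nothing in
the limit, since $f$ tends to zero at $1$ and at infinity. At $z=1+x$ the
upper and lower boundary values of $f$ are $1/(1-\ln x+i\pi)$ and
$1/(1-\ln x-i\pi)$. The residue theorem therefore gives
$-I_n=p_{n+1}-p_n+e/(1-e)^{n+1}$.
\end{proof}

\begin{theorem}
The inequality $n\kappa_{n-1}>\kappa_n$ holds for every $n\geq12$.
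\end{theorem}
\begin{proof}
We must show $p_n>p_{n+1}$ for $n\geq11$. For odd $n$ both terms in
Lemma~\ref{L_int} are positive. For even $n$, the difference
$p_n-p_{n+1}$ has the sign of $J_n-e$, where $J_n=(e-1)^{n+1}I_n$. The
sequence $J_n$ is convex, being an integral of geometric sequences with
positive terms. Expanding $f$ gives $10!\,(p_{10}-p_{11})=-9552$ and
$12!\,(p_{12}-p_{13})=519312$; see~\cite[A006252]{OEIS}. Hence
$J_{10}<e<J_{12}$, and convexity implies $J_n>e$ for all $n\geq12$.
\end{proof}

\section{Concluding remarks}

Convexity entered the proof of Theorem~\ref{T_main} only through
Lemma~\ref{L_three}, where we needed that two $2$-faces sharing an edge
have nothing else in common. We do not know whether the theorem remains
true when axiom (v) is omitted.

Our Gray codes join two particular permutations. Since the number of
connected permutations is odd, the ends of any adjacent transposition
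Gray code must both belong to the larger parity class. It would be
interesting to decide whether, for large $n$, any two connected
permutations of this parity are the ends of such a code. For $n=4$ this
fails, as $3142$ has only one connected neighbor.

Finally, the constant delay in Theorem~\ref{T_alg} relies on a queue of
cubic size. One may ask for a code with constant delay and linear memory,
as is available for the set of all permutations.

\end{document}
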